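\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}

\title[Explicit Baker domains]{Two explicit examples of non-univalent Baker domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $z+6e^{-\pi i/6}+\exp(-2z-z^3)$ has a simply parabolic Baker
domain and that $z+6+\exp(-2z-e^z)$ has a hyperbolic one. Each domain
contains a critical point, and its Riemann map extends continuously to an
arc of the unit circle. This gives a short and elementary proof of two
theorems which Bergweiler and Zheng obtained by quasiconformal surgery.
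\end{abstract}

\maketitle

\section{Introduction and main results}\label{intr}
Let $f$ be a transcendental entire function. Its \emph{Fatou set} is the
largest open set on which the sequence of iterates $(f^n)$ is normal.
A component $U$ of this set is an (invariant) \emph{Baker domain} if
$f(U)\subset U$ and $f^n\to\infty$ in~$U$. Such domains go back to
Fatou~\cite{Fatou}; we refer to~\cite{Bergweiler,Rippon2008} for
background. Baker~\cite{Baker} proved that they are simply connected.

Baker domains are of three types. Identify $z,z'\in U$ whenever
$f^m(z)=f^n(z')$ for some $m,n\in\N$, and write $U/f$ for the quotient.
Building on work of Cowen~\cite{Cowen}, Fagella and
Henriksen~\cite[Proposition~1]{FH} described this quotient as follows.

\begin{thma}
The quotient $U/f$ is a Riemann surface, with holomorphic projection
$U\to U/f$. Up to conformal equivalence it has precisely one of the forms
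\begin{itemize}
\item[(a)] $\{z: |\im z|<s\}/\Z$ with $0<s<\infty$;
\item[(b)] $\{z: \im z>0\}/\Z$;
\item[(c)] $\C/\Z$.
\end{itemize}
\end{thma}
Accordingly, $U$ is said to be \emph{hyperbolic}, \emph{simply parabolic}
or \emph{doubly parabolic}. Theorem~A serves here only as the definition
of these terms.

A function is never univalent in a doubly parabolic Baker domain. For the
other two types, the first univalent examples are due to
Herman~\cite{Herman} and to Eremenko and Lyubich~\cite{EL}.
Non-univalent hyperbolic examples can be found
in~\cite{Bargmann,Rippon2006,RS}. Fagella and
Henriksen~\cite[Section~4]{FH} asked for a non-univalent simply parabolic
example, and Bergweiler and Zheng~\cite[Theorem~1.1]{BZ} proved that one
exists. We prove their theorem in the following explicit form.

\begin{thm}\label{thm1}
The entire function
$$f_1(z)=z+6e^{-\pi i/6}+\exp(-2z-z^3)$$
has a simply parabolic Baker domain $U_1$ in which it is not univalent.
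\end{thm}

The second theorem of~\cite{BZ} concerns the boundary behavior of a
conformal map $\phi$ from the unit disk $\D$ onto~$U$. Denote by $\Xi$
the set of points of $\partial\D$ at which $\infty$ is a cluster value
of~$\phi$, and by $\Theta$ the set of points at which $\phi$ has radial
limit~$\infty$. Then $\overline{\Theta}\subset\Xi$. Baker and
Weinreich~\cite{BW} found a univalent Baker domain for which $\Xi$ is a
single point. Baker and Dom\'inguez~\cite[p.~440]{BD} asked whether
$\Theta$ must be dense in $\partial\D$ when $f|_U$ is not univalent, and
Bargmann~\cite[Theorem~3.1]{Bargmann} confirmed this in the doubly
parabolic case. Bergweiler and Zheng~\cite[Theorem~1.2]{BZ} showed that for
each of the other two types one can even have $\Xi\neq\partial\D$. This
too can be made explicit.

\begin{thm}\label{thm2}
The entire function
$$f_2(z)=z+6+\exp(-2z-e^z)$$
has a hyperbolic Baker domain $U_2$ in which it is not univalent.

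For $j=1,2$, every conformal map of $\D$ onto $U_j$ extends continuously,
with finite values, to an open arc of~$\partial\D$. In particular,
$\Xi\neq\partial\D$ for both $U_1$ and~$U_2$.
\end{thm}

The proofs in~\cite{BZ} start from univalent Baker domains, one of them
lifted from a Siegel disk, and alter the functions by quasiconformal
surgery. Non-univalence is deduced from the distortion of the hyperbolic
metric under quasiconformal maps. The statement about $\Xi$ for $U_1$ rests
on the deep fact that certain Siegel disks are Jordan domains. This is the
only earlier proof we know, and it is the one referred to in the recent
accounts~\cite{BR,Jove}.

The argument below needs only the contraction principle and the classical
theorems of Montel, Harnack, Rouch\'e and Schwarz. Each $f_j$ is an
exponentially small perturbation of a translation on a closed truncated
sector or half-strip, and we show that it is conjugate to the translation
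there, \emph{edges included}. Harnack's inequality then shows that every
orbit in $U_j$ enters the image of the interior. This determines the type
of~$U_j$, and it forces the image of an invariant edge to lie
in~$\partial U_j$. Finally, $U_j$ contains the real axis, on which $f_j$
is visibly not injective.

Several ingredients are familiar. Explicit Baker domains of exponentially
small perturbations of affine maps were studied by Fatou~\cite{Fatou} and
by Rippon and Stallard~\cite{RS}, among others. Finding a conjugacy as the
fixed point of a contraction is the standard proof of the Hartman--Grobman
theorem; see~\cite{Pugh}. Reading off the type from an absorbing domain
goes back to Cowen~\cite{Cowen} and K\"onig~\cite{Koenig}, and is also
done in~\cite{BZ}. Comparing the growth of different orbits in a Fatou
component is a classical device; cf.~\cite[Lemma~7]{Bergweiler}.

\section{Classification of Baker domains}\label{classification}
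We call a subdomain $W$ of a Baker domain $U$ \emph{absorbing} if
$f(W)\subset W$ and every compact subset of $U$ is mapped into $W$ by some
iterate of~$f$. The type of $U$ will be computed directly from the
definition, as follows.

\begin{lem}\label{type}
Let $U$ be a Baker domain of~$f$, let $c\neq0$, and let $G$ be a domain
with $G+c\subset G$. Suppose that $\psi:G\to U$ is univalent, that
$\psi(w+c)=f(\psi(w))$ for $w\in G$, and that $\psi(G)$ is absorbing.
Then $U/f$ is conformally equivalent to $G^*/\Z$, where
$$G^*=\{w/c+k: w\in G,\ k\in\Z\}.$$
\end{lem}
\begin{proof}
Every class in $U/f$ meets $\psi(G)$. The points $\psi(w)$ and $\psi(w')$
lie in the same class if and only if $\psi(w+mc)=\psi(w'+nc)$ for some
$m,n\in\N$, that is, if and only if $w/c-w'/c\in\Z$. Sending the class of
$w/c$ to the class of $\psi(w)$ therefore defines a holomorphic bijection
$G^*/\Z\to U/f$.
\end{proof}

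\section{Preliminary lemmas}\label{prelims}
We treat the two functions together by writing
$$f(z)=z+c+E(z),\qquad E(z)=e^{-P(z)},\qquad P(z)=2z+Q(z).$$
Here $c$, $Q$ and an auxiliary domain $G$ are given by
$$
\begin{array}{llll}
f=f_1:\ & c=6e^{-\pi i/6},\ & Q(z)=z^3,\ &
G=\{w:\re w>5,\ |\arg w|<\pi/6\},\\[3pt]
f=f_2:\ & c=6, & Q(z)=e^z, &
G=\{w:\re w>5,\ |\im w|<\pi/2\}.
\end{array}
$$
In both cases $\re c>5$ and $G+c\subset G$. The boundary of $G$ consists of
a segment and two rays. We have $\re Q\geq0$ on $\overline G$, with
equality on the two rays. Moreover,
\begin{equation}\label{growth}
\frac{\re P(6+nc)}{n}\to\infty\quad\text{as } n\to\infty.
\end{equation}
This is obvious for $f_2$. For $f_1$ we have $\re c^3=0$ and $\re c^2>0$,
so $\re P(6+nc)$ is a quadratic polynomial in $n$ with positive leading
coefficient.

Let $w\in\overline G$, put $x=\re w\geq5$, and let $|z-w|\leq e^{-x}$.
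Then $|P'(z)|\leq 2e^x$. Indeed, for $f_1$ we have $|z|\leq 3x/2$ and
hence $|P'(z)|\leq 7x^2\leq 2e^x$, while for $f_2$ we have
$|P'(z)|\leq 2+\exp(x+e^{-5})\leq 2e^x$. Integration gives
\begin{equation}\label{P}
|P(z)-P(w)|\leq 2.
\end{equation}
Since $\re P(w)\geq 2x$ and $E'=-P'E$, it follows that
\begin{equation}\label{E}
|E(z)|\leq e^{2-2x}\leq e^{-3}e^{-x}
\quad\text{and}\quad
|E'(z)|\leq 2e^{-3}.
\end{equation}

\begin{lem}\label{conj}
There is a continuous injection $\psi:\overline G\to\C$, holomorphic
in~$G$, such that
\begin{equation}\label{psi}
\psi(w+c)=f(\psi(w))
\quad\text{and}\quad
|\psi(w)-w|\leq e^{-\re w}
\quad\text{for } w\in\overline G.
\end{equation}
The domain $W=\psi(G)$ contains every $a\in G$ with
$\dist(a,\partial G)>1/10$.
\end{lem}
\begin{proof}
Let $X$ be the complete metric space of all continuous functions
$u:\overline G\to\C$ which are holomorphic in $G$ and satisfy
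$$\|u\|=\sup_{w\in\overline G}e^{\re w}|u(w)|\leq1.$$
For $u\in X$ put
$$(\Lambda u)(w)=u(w+c)-E(w+u(w)).$$
By~\eqref{E} and $\re c>5$ we have, for $u,v\in X$,
$$\|\Lambda u\|\leq e^{-5}+e^{-3}<1
\quad\text{and}\quad
\|\Lambda u-\Lambda v\|\leq(e^{-5}+2e^{-3})\|u-v\|.$$
So $\Lambda$ is a contraction of $X$ and has a fixed point~$u$. The
function $\psi(w)=w+u(w)$ satisfies~\eqref{psi}.

If $\psi(w)=\psi(w')$, then applying $f^n$ gives
$\psi(w+nc)=\psi(w'+nc)$. Thus $w-w'=u(w'+nc)-u(w+nc)\to0$, and so $w=w'$.
The last assertion follows from Rouch\'e's theorem, applied to $\psi(w)-a$
and $w-a$ on the circle $|w-a|=1/10$, since $|u|\leq e^{-5}<1/10$.
\end{proof}

By~\eqref{psi} we have $f(W)\subset W$ and $f^n\to\infty$ uniformly
on~$W$. Hence $W$ lies in a Baker domain $U$ of~$f$. We write $U=U_j$ when
$f=f_j$.

\begin{lem}\label{absorb}
The domain $W$ is absorbing in~$U$.
\end{lem}
\begin{proof}
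The function $E$ has no zeros. It also omits $-c$ in~$U$, because $f$ has
no fixed point there. By Montel's theorem, the functions $E\circ f^n$ form
a normal family in~$U$. They tend to $0$ in~$W$, by~\eqref{E}
and~\eqref{psi}, and hence locally uniformly in all of~$U$. As
$f^{n+1}-f^n=c+E\circ f^n$, we deduce that $f^n/n\to c$ locally uniformly
in~$U$.

Let $K\subset U$ be compact. We may assume that $K$ is connected and
contains $z_0=\psi(6)$. Choose a domain $D\supset K$ with compact closure
in~$U$. For large $n$, the harmonic function
$$h_n=\re (P\circ f^n)=-\log|E\circ f^n|$$
is positive in~$D$. By~\eqref{P} and~\eqref{psi} we have
$h_n(z_0)\geq\re P(6+nc)-2$, so $h_n(z_0)/n\to\infty$ by~\eqref{growth}.
Harnack's inequality shows that $h_n/n\to\infty$ uniformly on~$K$.
Consequently,
\begin{equation}\label{inside}
\min_{z\in f^n(K)}\frac{\re P(z)}{|z|}\to\infty\quad\text{as } n\to\infty.
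\end{equation}

On the other hand, $\re P(z)/|z|$ is bounded above on $\partial W$. To see
this, note that $\partial W\subset\psi(\partial G)$, since $\psi(w)-w$ is
bounded. If $z=\psi(w)$ with $w$ on one of the two rays of $\partial G$,
then~\eqref{P} gives $\re P(z)\leq 2\re w+2\leq 3|z|$. The remaining
segment of $\partial G$ has a compact image not containing~$0$.

By~\eqref{inside}, the connected set $f^n(K)$ thus misses $\partial W$ for
large~$n$. It contains the point $f^n(z_0)\in W$, and therefore lies
in~$W$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}
Let $f=f_1$. The set $c^{-1}G$ is the sector $0<\arg z<\pi/3$ with a
bounded part removed, so $G^*$ is the upper half-plane. By
Lemmas~\ref{type} and~\ref{absorb}, $U_1$ is simply parabolic.

For $t\in\R$ we have $f(t)=c+g(t)$, where $g(t)=t+E(t)$ is real. Since
$e^{-s}\geq\max\{0,1-s\}$ for real~$s$,
\begin{equation}\label{g}
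g(t)\geq\max\{t,\ 1-t-Q(t)\}.
\end{equation}
With $Q(t)=t^3$ this gives $g(t)\geq1/3$. All points of the ray
$c+[1/3,\infty)$, as well as the point~$6$, lie in $G$ at distance at least
$1/6$ from $\partial G$. Lemma~\ref{conj} shows that $f(\R)\subset W$ and
$6\in W$. So the real axis lies in the Fatou set and meets $U_1$, which
means that $\R\subset U_1$.

Now $g(t)\to+\infty$ as $t\to\pm\infty$. Hence $g$ attains a minimum
on~$\R$, at a critical point of~$f$. Thus $f_1$ is not univalent
in~$U_1$.\qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}
Let $f=f_2$. Then $G^*=\{z:|\im z|<\pi/12\}$, so $U_2$ is hyperbolic by
Lemmas~\ref{type} and~\ref{absorb}. With $Q(t)=e^t$,
inequality~\eqref{g} gives $g(t)\geq0$. Therefore
$f(\R)\subset[6,\infty)\subset W$ by Lemma~\ref{conj}, and
$\R\subset U_2$. Again $g(t)\to+\infty$ as $t\to\pm\infty$, so $f_2$ has a
real critical point and is not univalent in~$U_2$.

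Now let $f$ be either of the two functions, and let $L$ be the lower ray of
$\partial G$ without its endpoint. Then $L+c\subset L$, so $\psi(L)$ is
mapped into itself by~$f$. It is disjoint from~$W$, because $\psi$ is
injective on~$\overline G$. Since every orbit in $U$ enters~$W$, no point
of $\psi(L)$ belongs to~$U$. As $\psi(L)\subset\overline W$, we obtain
$$\psi(L)\subset\partial U.$$

Let $\phi:\D\to U$ be conformal and put $\chi=\phi^{-1}\circ\psi:G\to\D$.
Then $|\chi(w)|\to1$ as $w$ tends to any point of~$L$. We use the Schwarz
reflection principle in the following form~\cite[Theorem~11.14]{Rudin}: a
holomorphic function in a half-disk whose imaginary part tends to $0$ at
each point of the open diameter extends holomorphically to the whole disk,
taking conjugate values at symmetric points. Choose a disk $B$ centered on
$L$ so small that $B\cap G$ is a half-disk in which $\chi\neq0$, and apply
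this to $i\log\chi$. We find that $\chi$ extends holomorphically to~$B$,
with $|\chi|=1$ on $B\cap L$ and $|\chi|>1$ on $B\setminus\overline G$. The
zeros of $\chi'$ are isolated, so after replacing $B$ by a smaller disk
centered on~$L$ we may assume that $\chi$ is univalent in~$B$.

The open set $N=\chi(B)$ meets $\partial\D$ in the open arc
$I=\chi(B\cap L)$, and
$$\phi=\psi\circ(\chi|_B)^{-1}\quad\text{in } N\cap\D=\chi(B\cap G).$$
The right hand side is finite and continuous on
$N\cap\overline\D=\chi(B\cap\overline G)$. Thus $\phi$ extends continuously
to~$I$, which it maps onto the Jordan arc $\psi(B\cap L)\subset\partial U$.
In particular, $I\cap\Xi=\emptyset$ and $\Xi\neq\partial\D$.\qed

\end{document}
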